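\documentclass[12pt,oneside]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{cite,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Con}{\operatorname{Con}}

\title{The Maximum Number of Weierstrass Gaps at Many Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\geq2$ distinct points on a curve whose genus $g$ is large with respect to $n$, Ballico and Kim conjectured that the number of Weierstrass gaps is largest exactly when the curve is hyperelliptic and the points are Weierstrass points. This was known for $n\leq4$. We prove the conjecture for every $n$ and in every characteristic. The genus need not be large with respect to $n$: the conjectured bound, with its case of equality, holds for all but finitely many pairs $(g,n)$. We also bound the number of effective special divisors supported on $n$ points, for all $g$ and $n$.
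\end{abstract}

{\bf Keywords:} Weierstrass semigroups, gaps at many points, special divisors, hyperelliptic curves.

{\bf MSC:} 14H55, 14H51, 05A16.

\section{Introduction}
Weierstrass semigroups at more than one point entered the theory of curves in the mid eighties, through the book of Arbarello, Cornalba, Griffiths, and Harris, see \cite[p.~365]{ACGH}. Take a smooth projective curve $\cX$ of genus $g\geq2$ over an algebraically closed field, and distinct points $P_1,\ldots,P_n$ on it. The tuples $(a_1,\ldots,a_n)$ of non-negative integers for which $a_1P_1+\cdots+a_nP_n$ is the pole divisor of a rational function form the \emph{Weierstrass semigroup} $H(P_1,\ldots,P_n)$. The other tuples are the \emph{gaps}, and they form a finite set $G(P_1,\ldots,P_n)$. Gaps at many points are used to estimate the minimum distance of algebraic geometric codes, see \cite{Mat2001,CT2005}.

At one point there are always $g$ gaps. For $n\geq2$ the number of gaps depends on the curve and on the points, and it plays the role that the weight plays for one point. The weight is classically known to be largest at the Weierstrass points of hyperelliptic curves. Ballico and Kim \cite{BK1998} conjectured the analogous statement for $n$ points. In the form recorded in \cite{IshiiII}, their conjecture says that, if $g$ is large enough with respect to $n$, then
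\begin{equation}\label{BK}
\#G(P_1,\ldots,P_n)\leq M(g,n):=\sum_{m=0}^{n}\binom nm\binom gm2^m-\binom{g+n}{n},
\end{equation}
with equality if and only if $\cX$ is hyperelliptic and $|2P_k|=g^1_2$ for every $k$.

For two points, the bound $(3g^2+g)/2$ is due to Kim \cite{K1994}, and Homma \cite{H1996} expressed the number of gaps through the gap sequences at the two points and the inversions of a permutation. For compact Riemann surfaces, Ishii proved the conjecture for three points \cite{I1999} and later for four points \cite{I2002,IshiiII}. To our knowledge, no case with $n\geq5$ had been settled.

In this paper we prove the conjecture for all $n$, in any characteristic. In fact we show that there is an absolute constant $C_0$ such that \eqref{BK}, with its case of equality, holds whenever $g,n\geq2$ and $g+n\geq C_0$, see Theorem \ref{main}. Thus the required genus does not depend on the number of points. We do not compute $C_0$. On the way we prove, for all $g$ and $n$, an upper bound for the number of effective special divisors supported on $P_1,\ldots,P_n$, which is attained at hyperelliptic Weierstrass points (Theorem \ref{special}), together with a weighted version (Proposition \ref{weighted}).

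A crude estimate cannot give \eqref{BK}, because at the ramification points of a double covering of a curve of bounded genus the number of gaps has the same leading term in $g$ as $M(g,n)$. We therefore divide the gaps into two classes. Those which come from a double covering of a curve of small genus are compared one by one with the hyperelliptic gaps (Proposition \ref{gain}). The other gaps come from special divisors which satisfy a stronger form of Clifford's inequality (Lemma \ref{clifford}), and are estimated by counting arguments.

The sections are arranged in the following way. Section \ref{Sec:Prel} fixes the notation and collects the facts on gaps and differentials that we need. Section \ref{Sec:Special} counts special divisors supported on many points, and Section \ref{Sec:Double} deals with double coverings. In Section \ref{Sec:Gaps} we bound the number of gaps in four ranges of $(g,n)$ and deduce the conjecture. The extremal values for small $n$ are listed in Example \ref{Ex}.

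\section{Preliminary results}\label{Sec:Prel}
Throughout, $K$ is an algebraically closed field, $F/K$ is a function field of genus $g\geq2$, and $P_1,\ldots,P_n$ are $n\geq2$ distinct places of $F$. We abbreviate $H=H(P_1,\ldots,P_n)$ and $G=G(P_1,\ldots,P_n)$, and put $\N=\{0,1,2,\ldots\}$. A tuple $a\in\N^n$ is identified with the divisor $\sum_ka_kP_k$. We write $|a|$ for its degree, $\sigma(a)$ for the number of its nonzero entries, and $e_1,\ldots,e_n$ for the unit vectors. The number of tuples of degree $d$ is
$$N_d=\binom{d+n-1}{n-1}.$$
It increases with $d$, and $N_{2g}\leq2^{n-1}N_g$.

For a divisor $A$, let $\cL(A)$ be its Riemann--Roch space and let $\Omega(A)$ consist of $0$ and of the differentials $\omega$ with $(\omega)\geq A$. Their dimensions satisfy $\ell(A)=\deg A+1-g+i(A)$. We call $P_k$ a \emph{base point} of $a\in\N^n$ if $\cL(a-P_k)=\cL(a)$. This forces $a_k\geq1$, and it is equivalent to $\Omega(a-P_k)\ne\Omega(a)$. Since $\cL(a)$ is not a finite union of proper subspaces, we have the usual criterion.

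\begin{lemma}[see \cite{CT2005}]\label{criterion}
A tuple $a\in\N^n$ is a gap if and only if it has a base point.
\end{lemma}

Let $S=\{s\in\N^n\mid i(s)\geq1\}$ be the set of \emph{special} tuples. Every gap has the form $s+e_k$ with $s\in S$, and so has degree at most $2g-1$. For $s\in S$ put
$$\rho(s)=g-i(s),\qquad j(s)=2g-2-|s|,$$
$$c(s)=2\rho(s)-|s|=|s|-2(\ell(s)-1)=j(s)-2(i(s)-1).$$
Thus $c(s)$ is the Clifford index of $s$, and Clifford's theorem gives $0\leq c(s)\leq j(s)$.

The following two inequalities of Castelnuovo hold in every characteristic.

\begin{theorem}[{\cite{R1987}, \cite[Theorem 7.111]{HKT}}]\label{Cast1}
If a curve of genus $g$ maps birationally onto a nondegenerate curve of degree $d$ in $\mathbb P^r$, $r\geq2$, then $g\leq\sum_{t\geq1}\max\{0,d-1-t(r-1)\}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.11.3]{S2009}}]\label{Cast2}
If $F/K$ has two distinct subfields of index $2$, of genera $\gamma_1$ and $\gamma_2$, then $g\leq2\gamma_1+2\gamma_2+1$.
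\end{theorem}

Let $F/E$ be a separable extension of degree $2$ with $K\subset E$. By the Hurwitz formula at most $2g+2$ places ramify. We write $\Con$ for the conorm of divisors. The trace of differentials is given by $\Tr(z\eta)=\Tr(z)\eta$, for $z\in F$ and $\eta$ a differential of $E$.

\begin{lemma}\label{trace}
Let $\omega\ne0$ be a differential of $F$.
\begin{enumerate}
\item[i)] If $(\omega)\geq\Con(C)$ and $\Tr\omega\ne0$, then $(\Tr\omega)\geq C$.
\item[ii)] If $\Tr\omega=0$, then $(\omega)=\Con(C)$ for a divisor $C$ of $E$ of degree $g-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part i) follows from the definition of the different. In ii), the divisor $(\omega)$ is Galois invariant, so it suffices to show that its coefficient at a ramified place $P$ is even. In characteristic different from $2$ we have $F=E(y)$ with $y^2\in E$, and $\omega=y\eta$ for a differential $\eta$ of $E$. Both $v_P(y)$ and $v_P(\eta)$ are odd. In characteristic $2$, $\omega$ is itself a differential of $E$, and the different exponent at $P$ is even by \cite[Proposition 3.7.8]{S2009}.
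\end{proof}

Define
$$h(a)=\sum_{k=1}^n\left\lceil\frac{a_k}{2}\right\rceil,\quad B=\{a\in\N^n\mid h(a)\leq g\},\quad T=\{a\in\N^n\mid h(a)=g\}.$$
The \emph{box} of $b\in\N^n$ is the set of $a\in\N^n$ with $\lceil a_k/2\rceil=b_k$ for all $k$. It has $2^{\sigma(b)}$ elements, exactly one of which lies in $2\N^n$. Hence
$$\#B=D(g,n):=\sum_{m}\binom nm\binom gm2^m,\qquad \#(B\setminus2\N^n)=M(g,n).$$
We say that $(F,P_1,\ldots,P_n)$ is \emph{of hyperelliptic type} if $F$ has a rational subfield of index $2$ over which all the $P_k$ are ramified. The next computation is known, and it is the origin of the conjecture.

\begin{proposition}\label{hyp}
If $(F,P_1,\ldots,P_n)$ is of hyperelliptic type, then $\#S=D(g-1,n)$ and $\#G=M(g,n)$.
\end{proposition}
\begin{proof}
The effective canonical divisors are the conorms of the effective divisors of degree $g-1$ of the rational subfield. Hence $i(a)=\max\{0,g-h(a)\}$, and $P_k$ is a base point of $a$ exactly when $a_k$ is odd and $h(a)\leq g$.
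\end{proof}

Elements of $H$ will be constructed one coordinate at a time.

\begin{lemma}\label{greedy}
For every $s\in\N^n$ there is an injective map $b\mapsto a$ from $\N^n$ to $\N^n$ with the following properties: $\ell(a)=\ell(s)+|b|$; if $b_k=0$, then $a_k=s_k$; if $b_k>0$, then $a_k>s_k$ and $P_k$ is not a base point of $a$.
\end{lemma}
\begin{proof}
Start from $s$ and, for $k=1,\ldots,n$ in turn, raise the $k$-th entry by the least amount which increases $\ell$ by $b_k$. If $b_k>0$, this step produces a function with a pole of order exactly $a_k$ at $P_k$, and this function lies in $\cL(a)$. The intermediate divisors, and hence $b$, are determined by $s$ and $a$.
\end{proof}

Let $\mu_r$ be the number of $a\in H$ with $\ell(a)=r+1$. Such a tuple has degree at most $g+r$. Lemma \ref{greedy} with $s=0$ gives
\begin{equation}\label{mu}
\mu_r\geq N_r\qquad\text{for all } r\geq0.
\end{equation}

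\section{Special divisors at many points}\label{Sec:Special}
For $A\in\N^n$ and $I\subseteq\{1,\ldots,n\}$, let $S(A,I)$ be the set of $s\in S$ such that $s\geq A$ and $s_k=A_k$ for $k\notin I$. It is empty if $A\notin S$. Both results of this section rest on the following decomposition.

\begin{lemma}\label{split}
Let $A\in S$ and $k\in I$, and let $m\geq1$ be the least integer with $\Omega(A+me_k)\neq\Omega(A)$. Put $A_1=A+(m-1)e_k$ and $A_2=A+me_k$. Then $m\leq j(A)+1$, $i(A_1)=i(A)$, $i(A_2)=i(A)-1$, and
$$S(A,I)=S(A_2,I)\ \sqcup\ \bigsqcup_{t=0}^{m-1}\big(S(A_1,I\setminus\{k\})-te_k\big).$$
Moreover, $\Omega(s-te_k)=\Omega(s)$ for $s\in S(A_1,I\setminus\{k\})$ and $0\leq t<m$.
\end{lemma}
\begin{proof}
The first three assertions follow from the choice of $m$. If $b\in\N^n$ and $b_k=0$, then $\Omega(A+te_k+b)=\Omega(A+te_k)\cap\Omega(A+b)$. This space is the same for $t=0,\ldots,m-1$, which gives the rest.
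\end{proof}

\begin{theorem}\label{special}
For $A\in S$, the number $\#S(A,I)$ is at most the coefficient of $w^{\#I}$ in
$$\frac{(1+w)^{j(A)+1}}{(1-w^2)^{i(A)}}.$$
In particular, $\#S\leq D(g-1,n)$ for all $g$ and $n$.
\end{theorem}
\begin{proof}
We use induction on $i(A)+\#I$, the case $I=\emptyset$ being clear. Write $i=i(A)$ and $j=j(A)$. By Lemma \ref{split}, $\#S(A,I)$ is at most the coefficient of $w^{\#I}$ in
$$mw\,\frac{(1+w)^{j+2-m}}{(1-w^2)^{i}}+\frac{(1+w)^{j+1-m}}{(1-w^2)^{i-1}}=\frac{(1+w)^{j+2-m}}{(1-w^2)^{i}}\,\big(1+(m-1)w\big).$$
This is also true when $A_2\notin S$, since the second summand has non-negative coefficients. Now $1+(m-1)w$ is coefficientwise at most $(1+w)^{m-1}$, and the first claim follows. For $A=0$ the series in the statement is
$$\frac{(1+w)^{g-1}}{(1-w)^{g}}=\sum_l\binom{g-1}{l}\frac{(2w)^l}{(1-w)^{l+1}},$$
in which the coefficient of $w^n$ is $D(g-1,n)$.
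\end{proof}

\begin{proposition}\label{weighted}
Let $x,z,\zeta$ be real numbers with $0<x<1$, $0<z\leq1$, $\zeta\geq1$, and $x\zeta^2\leq1$. Then
$$\sum_{s\in S}x^{\rho(s)}\zeta^{c(s)}z^{\sigma(s)}\leq\left(1+\frac{z(1+\zeta)x}{1-x}\right)^n.$$
\end{proposition}
\begin{proof}
Put $\lambda=\frac{1+x\zeta}{1-x}$ and $q=\frac{1+\zeta}{1+x\zeta}$. Then
\begin{equation}\label{ids}
q\geq\zeta,\qquad 1+xq\lambda=\lambda,\qquad \lambda(q-1)=\zeta.
\end{equation}
Let $Z(A,I)=\sum_{s\in S(A,I)}x^{i(A)-i(s)}\zeta^{c(s)}$. We show by induction on $i(A)+\#I$ that $Z(A,I)\leq q^{c(A)}\lambda^{\#I}$ for $A\in S$. If $I=\emptyset$, this holds because $c(A)\geq0$ and $\zeta\leq q$. Otherwise Lemma \ref{split} gives
$$Z(A,I)=(1+\zeta+\cdots+\zeta^{m-1})\,Z(A_1,I\setminus\{k\})+x\,Z(A_2,I).$$
Here $c(A_1)=c(A)+1-m$. Also $c(A_2)=c(A)+2-m$ if $A_2\in S$, and $Z(A_2,I)=0$ if not. So it is enough to check that
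$$1+\zeta+\cdots+\zeta^{m-1}+xq\lambda\leq\lambda q^{m-1}.$$
By \eqref{ids}, the left side is $\lambda+\zeta\sum_{t=0}^{m-2}\zeta^t$ and the right side is $\lambda+\zeta\sum_{t=0}^{m-2}q^t$. This completes the induction.

Finally, multiply the inequality $Z(0,I)\leq\lambda^{\#I}$ by $z^{\#I}(1-z)^{n-\#I}$ and sum over all $I$. On the left, a tuple $s$ receives the total factor $z^{\sigma(s)}$. On the right we get $(1-z+z\lambda)^n$, which is the stated bound.
\end{proof}

\section{Gaps and double coverings}\label{Sec:Double}
We call a subfield $E$ of $F/K$ \emph{small} if $[F:E]=2$ and its genus $\gamma$ is less than $g/12$. The extension $F/E$ is then separable, since a purely inseparable extension preserves the genus. By Theorem \ref{Cast2} there is at most one small subfield.

If $F$ has a small subfield, let $S'$ be the set of $s\in S$ such that $\Omega(s)$ contains a differential with nonzero trace. If it has none, let $S'=S$. In both cases, whether $s$ lies in $S'$ depends only on $\Omega(s)$, and $0\leq s'\leq s\in S'$ implies $s'\in S'$. Let $G'$ be the set of gaps $a$ having a base point $P_k$ with $a-e_k\in S'$, and let $G''=G\setminus G'$.

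The first lemma is a variant of a classical application of Castelnuovo's bound; compare \cite[Lemme 5.1]{B1979}.

\begin{lemma}\label{clifford}
Let $s\in S$ satisfy $|s|\geq(g-1)/2$ and $c(s)<j(s)/9$. Then $F$ has a small subfield, of genus $\gamma<j(s)/18$, and $s\notin S'$.
\end{lemma}
\begin{proof}
Write $j=j(s)$ and $r=i(s)-1$. The hypotheses say that $j\leq3(g-1)/2$ and $r>4j/9$; in particular $r\geq1$. Let $\omega\in\Omega(s)$ be nonzero and let $V=\cL((\omega)-s)$, so that $1\in V$ and $\Omega(s)=V\omega$. Let $E=K(V)$, and let $C\geq0$ be the least divisor of $E$ whose Riemann--Roch space contains $V$. Then $\deg C\geq r$ and $\Con(C)\leq(\omega)-s$. Hence $[F:E]\leq j/r<9/4$.

Suppose that $E=F$. Then $r\geq2$, and $V$ maps the curve birationally onto a nondegenerate curve of degree at most $j$ in $\mathbb P^r$. From $j<9r/4$ and $r\geq2$ we get $j\leq3r-2$. So only $t=1,2$ contribute in Theorem \ref{Cast1}, and
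$$g\leq(j-r)+\max\{0,j-2r+1\}<\frac{5j}{9}+\frac j9+1\leq g,$$
a contradiction.

Thus $[F:E]=2$ and $\deg C\leq j/2<2r$. By Clifford's theorem $C$ is non-special. Therefore $E$ has genus $\gamma\leq j/2-r<j/18<g/12$. If $\Tr\omega\neq0$, then $z\Tr\omega=\Tr(z\omega)$ is holomorphic for every $z\in V$, by Lemma \ref{trace}. This means that $(\Tr\omega)\geq C$, which is impossible as $C$ is non-special. Hence the trace vanishes on $V\omega$.
\end{proof}

For $s\in S$, let $\beta(s)$ be the number of base points of $s$, and let $s^\circ$ be obtained from $s$ by subtracting each base point once. Let $u(s)$ be the number of $k$ with $\Omega(s+e_k)=\Omega(s)$. Put $S'_j=\{s\in S'\mid j(s)=j\}$.

\begin{lemma}\label{edges}
If $s\in S'$, then $u(s)\leq c(s)$, $s^\circ\in S'$, $\ell(s^\circ)=\ell(s)$, $j(s^\circ)=j(s)+\beta(s)$, and $c(s^\circ)=c(s)-\beta(s)$. Moreover, for every $j\geq0$,
\begin{equation}\label{balance}
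\sum_{s\in S'_j}\big(\sigma(s)-\beta(s)\big)=\sum_{s\in S'_{j+1}}u(s).
\end{equation}
\end{lemma}
\begin{proof}
Adding to $s$ all the $e_k$ counted by $u(s)$ does not change $\Omega(s)$. The result is a special tuple of Clifford index $c(s)-u(s)$, which must be non-negative. Similarly, subtracting all the base points does not change $\cL(s)$, and the assertions on $s^\circ$ follow. Both sides of \eqref{balance} count the pairs $(s,s+e_k)\in S'_{j+1}\times S'_j$ with $\Omega(s)=\Omega(s+e_k)$.
\end{proof}

We now compare $G''$ with the hyperelliptic gaps. As in the work of Maharaj \cite{M2004} and of Bartoli, Quoos, and Zini \cite{BQZ} on Kummer extensions, passing from a divisor of $F$ to a divisor of a subfield turns the question into one about integer parts.

\begin{proposition}\label{gain}
Suppose that $(F,P_1,\ldots,P_n)$ is not of hyperelliptic type.
\begin{enumerate}
\item[i)] If all the $P_k$ are ramified over a small subfield, then $G''\subseteq B\setminus2\N^n$, and $G''$ contains at most half of each box in $T$.
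\item[ii)] In every case there is a degree-preserving involution $\tau$ of $\N^n$ such that
$$\tau(G'')\subseteq B\qquad\text{and}\qquad\#\big(T\setminus\tau(G'')\big)\geq\frac{\#T}{24\min\{g,n\}}.$$
\end{enumerate}
\end{proposition}
\begin{proof}
If there is no small subfield, then $G''$ is empty. So let $E$ be small, and let $Q_k$ be the place of $E$ below $P_k$. Denote by $\nu(a)$ the least degree of a divisor of $E$ whose conorm is at least $a$. A ramified place $P_k$ contributes $\lceil a_k/2\rceil$ to $\nu(a)$. An unramified place of $E$ contributes the larger of the two coefficients of $a$ above it.

Let $a\in G''$, let $P_k$ be a base point of $a$, and take $\omega\in\Omega(a-e_k)\setminus\Omega(a)$. Since $a-e_k\notin S'$, Lemma \ref{trace} gives $(\omega)=\Con(C)$ with $\deg C=g-1$. Thus
\begin{equation}\label{witness}
v_{P_k}(\omega)=a_k-1,\qquad a\leq\Con(C+Q_k),\qquad\nu(a)\leq g.
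\end{equation}

Suppose first that $P_1,\ldots,P_n$ are all ramified, so that $E$ is not rational. Then $\nu=h$, and \eqref{witness} shows that $a\in B$ and that $a_k$ is odd. If $a$ lies in the box of $b$ with $|b|=g$, then $\Con(C+Q_k)=2b$ by degrees, so that $2b-2e_k$ is canonical. For a given $b$ this holds for at most one $k$. Indeed, otherwise $2P_k\sim2P_{k'}$ with $k\neq k'$, and $F$ would have a second small subfield, a rational one. So all the elements of $G''$ in this box have an odd entry in the same position. This proves i), and also ii) with $\tau$ the identity.

Suppose now that there are $v\geq1$ unramified places of $E$ among the $Q_k$. Note that $2v\geq n-2g-2$. To each such place $Q$ attach an ordered pair $(k,k')$ of distinct indices as follows. The place $P_k$ lies above $Q$. If the other place above $Q$ is one of $P_1,\ldots,P_n$, then it is $P_{k'}$; otherwise $k'$ is arbitrary. For each pair of the first kind, let $\tau$ act on $(a_k,a_{k'})$ by exchanging $(2l+1,2l+1)$ with $(2l,2l+2)$ for every $l\geq0$, and by fixing the other values. The remaining entries are unchanged.

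The inequality $\max\{\alpha,\alpha'\}\geq\lceil\alpha/2\rceil+\lceil\alpha'/2\rceil$ fails in $\N^2$ only when $\alpha=\alpha'$ is odd. It follows that each place of $E$ contributes at least as much to $\nu(\tau a)$ as the entries above it contribute to $h(a)$. So $\nu(\tau a)\geq h(a)$ for all $a$, and $\tau(G'')\subseteq B$ by \eqref{witness}.

For distinct indices $k,k'$ put
$$T_{k,k'}=\big\{a\in T\mid a_k\text{ is even and }a_k/2>\lceil a_{k'}/2\rceil\big\}.$$
If $(k,k')$ is attached to $Q$ and $a\in T_{k,k'}$, then $\tau$ fixes the entries of $a$ above $Q$, and the comparison at $Q$ is strict. Hence $\nu(\tau a)>g$ and $a\notin\tau(G'')$.

By symmetry all the sets $T_{k,k'}$ have the same size. At most one $b$ of degree $g$ has all its entries equal, and its box is no larger than the boxes of $b\pm(e_1-e_2)$ together. So the boxes of the other $b$ cover at least half of $T$. Each of these $b$ satisfies $b_k>b_{k'}$ for at least $n-1$ ordered pairs, and for each such pair half of its box lies in $T_{k,k'}$. Therefore $n(n-1)\#T_{k,k'}\geq(n-1)\#T/4$.

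An element of $T$ has at most $g$ nonzero entries, so it lies in at most $g$ of the $v$ attached sets. Hence
$$\#\big(T\setminus\tau(G'')\big)\geq\frac{\#T}{4n}\max\Big\{1,\frac vg\Big\}.$$
If $n<4g+4$ then $n\leq6g$, and if $n\geq4g+4$ then $v\geq n/4$. In both cases ii) follows.
\end{proof}

\section{The number of gaps at many points}\label{Sec:Gaps}
In the next four propositions we consider an infinite sequence of data $(F,P_1,\ldots,P_n)$, \emph{none of hyperelliptic type}. The field $K$ may vary. Limits and the symbols $O$, $o$ refer to this sequence, and inequalities are meant to hold for all but finitely many of its terms.

\begin{proposition}\label{range1}
If $g$ is constant and $n\to\infty$, then $\#G<M(g,n)$.
\end{proposition}
\begin{proof}
By Theorem \ref{special}, the number of $s\in S$ with $s\geq A$ is $O(n^{i(A)-1})$, uniformly in $A$. We have $i(2e_k)=g-2$, unless $F$ is hyperelliptic and $P_k$ is one of its at most $2g+2$ ramified places, in which case $i(2e_k)=g-1$. So only $O(n^{g-2})$ special tuples have an entry larger than $1$.

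We regard the other special tuples as sets of places. Evaluation at a place is a nonzero linear form on $\Omega(0)$, defined up to a scalar, and $\rho(s)$ is the rank of the forms given by $s$. If $A\subseteq s$ gives a basis of their span, then $\Omega(A)=\Omega(s)$. Thus $s$ consists of zeros of any fixed nonzero element of $\Omega(A)$. In particular, only $O(n^{g-2})$ of these $s$ have $\rho(s)\leq g-2$.

Now let $\rho(s)=g-1$ and $|s|=g-1+l$. Then $s$ contains at least $l+1$ bases, since each element outside a given basis can be exchanged into it. Each basis lies in at most $\binom{g-1}{l}$ such sets $s$. So the number of tuples $s+e_k$ arising from a given $l\geq1$ is at most
$$\frac{n}{l+1}\binom{n}{g-1}\binom{g-1}{l}\leq\binom{g}{l+1}\frac{n^g}{g!}.$$
For $l=0$ the tuples $s+e_k$ have degree $g$, so there are at most $N_g$ of them. Summing over $0\leq l\leq g-1$ we get
$$\#G\leq(2^g-g)\frac{n^g}{g!}+O(n^{g-1}).$$
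On the other hand, $M(g,n)=(2^g-1)n^g/g!+O(n^{g-1})$, and $g\geq2$.
\end{proof}

\begin{proposition}\label{range2}
If $n$ is constant and $g\to\infty$, then $\#G<M(g,n)$.
\end{proposition}
\begin{proof}
Fix an integer $t>20n2^{n-1}$ such that
\begin{equation}\label{choice}
2^{n-1}\binom{24t}{n-1}\Big/\binom{45t}{n-1}>\frac{21}{20}.
\end{equation}
This is possible, since the left side tends to $(16/15)^{n-1}$ as $t\to\infty$.

Suppose first that all the $P_k$ are ramified over a small subfield of genus $\gamma<3t$. By Lemma \ref{trace}, every $s\in S'$ satisfies $\sum_k\lfloor s_k/2\rfloor\leq2\gamma-2$. Hence $\#G'=O(1)$. The set $T$ contains $N_{g-n}$ boxes with $2^n$ elements, and each has just one element in $2\N^n$. So Proposition \ref{gain}~i) gives
$$\#G\leq M(g,n)-(2^{n-1}-1)N_{g-n}+O(1)<M(g,n).$$

Suppose now that there is no such subfield. Consider the tuples $s$ of degree $2g-2-45t$, and call $s$ \emph{good} if $i(s)\leq20t+1$. If $s$ is not good, then $s\in S$ and $c(s)<5t=j(s)/9$. By Lemmas \ref{clifford} and \ref{trace}, there is then a small subfield of genus less than $3t$, and $s\leq\Con(C)$ with $\deg C=g-1$. By assumption one of our places, say $P_1$, is unramified over this subfield. The coefficients of $s$ at $P_1$ and at its conjugate differ by at most $\deg(\Con(C)-s)=45t$, and only $O(g^{n-2})$ tuples of the given degree have this property. So the number of good tuples is $(2^{n-1}-o(1))N_g$.

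Let $g-t\leq r\leq g-1$. A good $s$ has $\ell(s)\leq g-25t$, so that $r+1-\ell(s)\geq24t+1$. Apply Lemma \ref{greedy} to the tuples $b$ of degree $r+1-\ell(s)$ with positive entries. We obtain at least $\binom{24t}{n-1}$ elements $a\in H$ with $\ell(a)=r+1$ and with $a_k>s_k$ for all $k$. Since $|a|\leq2g-1$, we have $|a-s|\leq45t+1$. So a given $a$ arises from at most $\binom{45t}{n-1}$ tuples $s$. By \eqref{choice}, $\mu_r\geq\frac{21}{20}N_g\geq N_r+\frac1{20}N_g$. Using \eqref{mu} for the smaller values of $r$, we get
$$\#G\leq\binom{2g-1+n}{n}-\sum_{r=0}^{g-1}\mu_r\leq\binom{2g-1+n}{n}-\binom{g+n}{n}+N_g-\frac{t}{20}N_g.$$
As $2h(a)\leq|a|+n$, the set $B$ contains all tuples of degree at most $2g-n$. Hence $\binom{2g-1+n}{n}\leq D(g,n)+(n-1)N_{2g}$, and
$$\#G-M(g,n)\leq\Big(n2^{n-1}-\frac t{20}\Big)N_g<0.$$
\end{proof}

\begin{proposition}\label{range3}
If $n\to\infty$ and $n/g\to0$, then $\#G<M(g,n)$.
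\end{proposition}
\begin{proof}
Put $U=2^nN_g$, so that $N_{2g}\leq U$. Call a quantity \emph{negligible} if it is at most $e^{-\kappa n}U$ for a constant $\kappa>0$. Let $L$ be the set of tuples of degree at most $2g-0.52n$.

We first show that $\#(G'\setminus L)$ is negligible. Requiring one more entry to vanish multiplies the number of tuples of degree $2g$ by at most $n/2g$. So in any degree $d\leq2g$ the number of tuples with $\sigma(s)<0.99n$ is at most
$$2^n\Big(\frac n{2g}\Big)^{0.01n}N_{2g}\leq e^{-n}U.$$
Let $j+1\leq0.54n$ and $s\in S'_j$. Then $s^\circ\in S'$ and $|s^\circ|\geq2g-2-2n\geq(g-1)/2$. Lemmas \ref{clifford} and \ref{edges} give
$$j-\beta(s)\geq c(s^\circ)\geq\frac{j+\beta(s)}9,$$
that is, $\beta(s)\leq4j/5\leq0.432n$. So $\sigma(s)-\beta(s)\geq0.558n$ for all but at most $e^{-n}U$ elements of $S'_j$. On $S'_{j+1}$ we have $u\leq j+1\leq0.54n$. As all the terms in \eqref{balance} are non-negative, it follows that
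$$\#S'_j\leq e^{-n}U+\frac{30}{31}\,\#S'_{j+1}.$$
We iterate this up to the index $\lfloor0.54n\rfloor$, where we use the trivial bound $U$. This yields
$$\#S'_j\leq\Big(31e^{-n}+\big(\tfrac{30}{31}\big)^{0.02n-1}\Big)U\qquad\text{for }j\leq0.52n.$$
Each element of $G'\setminus L$ is $s+e_k$ with $s\in S'$ and $j(s)\leq0.52n$. So $\#(G'\setminus L)$ is negligible.

Next let $L^*=\{a\in L\mid h(a)\geq g\}$. Write $a\in L^*$ as $2b+\epsilon$ with $\epsilon\in\{0,1\}^n$. From $|b|+|\epsilon|\geq g$ and $2|b|+|\epsilon|\leq2g-0.52n$ we get $|\epsilon|\geq0.52n$ and $g-n\leq|b|\leq g$. By Hoeffding's inequality \cite{Hoe1963}, at most $2^ne^{-2(0.02)^2n}$ vectors $\epsilon$ satisfy the first condition. There are at most $(n+1)N_g$ choices for $b$, so $\#L^*$ is negligible.

By \eqref{mu} we also have
$$\#(L\cap H)\geq\sum_{r=0}^{g-n}N_r\geq\binom{g+n}{n}-nN_g,$$
and $nN_g$ is negligible.

Let $\tau$ be as in Proposition \ref{gain}. Since $\tau(L)=L$, the set $L\cup G''$ has the same size as $L\cup\tau(G'')$. The latter is contained in $(B\setminus T)\cup(T\cap\tau(G''))\cup L^*$. Therefore
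\begin{align*}
\#G&\leq\#(L\cup G'')-\#(L\cap H)+\#(G'\setminus L)\\
&\leq M(g,n)-\frac{\#T}{24n}+\#L^*+nN_g+\#(G'\setminus L).
\end{align*}
The last three terms are negligible, while $\#T\geq2^nN_{g-n}\geq(1-n/g)^nU=e^{-o(n)}U$. The claim follows.
\end{proof}

\begin{proposition}\label{range4}
If $g\to\infty$ and $n\geq\varepsilon g$ for a constant $\varepsilon>0$, then $\#G<M(g,n)$.
\end{proposition}
\begin{proof}
We first choose the parameter $x$ of Proposition \ref{weighted}. Write
$$f(X)=\Big(\frac{1+X}{1-X}\Big)^n=\sum_{d\geq0}t_dX^d,$$
so that $t_g=\#T$. The sequence $1,2,2,\ldots$ is log-concave, and convolutions of positive log-concave sequences are log-concave \cite{Hog1974}. Hence $t_{d+1}/t_d$ is non-increasing. Put $y=t_{g-1}/t_g$, so that $t_dy^d\leq t_gy^g$ for all $d$. From $(1-X^2)f'=2nf$ we get $(d+1)t_{d+1}=2nt_d+(d-1)t_{d-1}$. Taking $d=g$ and $d=g-1$, and using $t_{g+1}\leq t_g/y$ and $t_{g-2}\leq y^2t_g$, we find
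$$2ny+(g-1)y^2\leq g+1,\qquad g\leq2ny+(g-2)y^2.$$
The first inequality gives $ny\leq g$, and $y\leq1-\delta$ for a constant $\delta>0$ depending on $\varepsilon$. The second then gives $2ny\geq\delta g$. Set
$$x=\Big(1-\frac1g\Big)y,\qquad m=\frac{nx}{1+x},\qquad U=x^{1-g}f(x).$$
Then $\delta g/8\leq m\leq g$. Also $f(x)\leq t_gy^g\sum_d(1-1/g)^d\leq4g\,t_gx^g$, whence
\begin{equation}\label{nU}
nU\leq4g^2\,\#T.
\end{equation}
Since $\log(1+x)\geq x/(1+x)$, we also get
\begin{equation}\label{even}
\binom{g+n}{n}\leq\frac{x^{-g}}{(1-x)^n}=\frac{x^{-g}f(x)}{(1+x)^n}\leq4g\,e^{-m}\,\#T.
\end{equation}

Call a set \emph{thin} if it has at most $e^{-\kappa g}U$ elements for a constant $\kappa>0$. We show that $S'$ is thin. As $\rho\leq g-1$ on $S$, Proposition \ref{weighted} gives, for the values of $z$ and $\zeta$ allowed there,
\begin{equation}\label{moment}
\sum_{s\in S}\zeta^{c(s)}z^{\sigma(s)}\leq U\Big(1+\frac{(z+z\zeta-2)x}{1+x}\Big)^n\leq Ue^{(z+z\zeta-2)m}.
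\end{equation}
The following three subsets of $S$ are thin.
\begin{itemize}
\item The tuples with $\rho(s)\leq0.9g$. By Proposition \ref{weighted} with $z=\zeta=1$, there are at most $x^{-0.9g}f(x)\leq(1-\delta)^{0.1g-1}U$ of them.
\item The tuples with $\sigma(s)\leq m$. By \eqref{moment} with $\zeta=1$ and $z=1/2$, there are at most $(2/e)^mU$ of them.
\item The tuples with $2c(s)-\sigma(s)\geq m/20$. Fix $0<\theta<1/40$ with $e^{4\theta}(1-\delta)\leq1$, and take $z=e^{-\theta}$ and $\zeta=e^{2\theta}$. Then $z+z\zeta-2\leq2\theta^2$, so by \eqref{moment} there are at most $e^{(2\theta^2-\theta/20)m}U$ of them.
\end{itemize}
Let $R$ be the union of these sets, and put $\psi(s)=u(s)+\beta(s)-\sigma(s)$ for $s\in S'$. We always have $\psi(s)\leq u(s)\leq2g$. Summing \eqref{balance} over $j$, and noting that $u=0$ on $S'_0$, we get $\sum_{s\in S'}\psi(s)=0$.

Let $s\in S'\setminus R$ and $r=\ell(s)-1$. Then $c(s)=\rho(s)-r$ and $\sigma(s)\leq|s|=\rho(s)+r$. Hence
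$$0.9g-3r\leq2c(s)-\sigma(s)<g/20,$$
and $r>g/4$. By Clifford's theorem $|s^\circ|\geq2r>g/2$, so Lemma \ref{clifford} gives $c(s^\circ)\geq j(s^\circ)/9$. We now use Lemma \ref{edges}. If $j(s^\circ)\leq m/2$, then
$$\psi(s)\leq j(s)+\beta(s)-\sigma(s)=j(s^\circ)-\sigma(s)<-\frac m2.$$
If $j(s^\circ)>m/2$, then
$$\psi(s)\leq2c(s)-c(s^\circ)-\sigma(s)<\frac m{20}-\frac m{18}=-\frac m{180}.$$
As the values of $\psi$ add up to zero, $\frac m{180}\#(S'\setminus R)\leq2g\,\#R$. So $S'$ is thin.

By \eqref{nU}, $\#G'\leq n\,\#S'\leq4g^2e^{-\kappa g}\#T$ for a constant $\kappa>0$. Proposition \ref{gain} gives $\#G''\leq D(g,n)-\#T/(24g)$. Together with \eqref{even}, this yields
$$\#G-M(g,n)\leq\Big(4g^2e^{-\kappa g}+4ge^{-\delta g/8}-\frac1{24g}\Big)\#T<0.$$
\end{proof}

The four propositions together give the conjecture of Ballico and Kim.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let $F$ be a function field of genus $g\geq2$ over an algebraically closed field, and let $P_1,\ldots,P_n$ be $n\geq2$ distinct places of $F$. If $g+n\geq C_0$, then
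$$\#G(P_1,\ldots,P_n)\leq\sum_{m=0}^n\binom nm\binom gm2^m-\binom{g+n}{n}.$$
Equality holds if and only if $F$ is hyperelliptic and all the $P_k$ are ramified over its rational subfield of index $2$.
\end{theorem}
\begin{proof}
By Proposition \ref{hyp}, equality holds for data of hyperelliptic type. If no constant $C_0$ worked, there would be a sequence of data, none of hyperelliptic type, with $g+n\to\infty$ and $\#G\geq M(g,n)$. After passing to a subsequence, either $g$ is constant, or $n$ is constant, or both tend to infinity. In the last case we may assume that $n/g$ tends to $0$ or is bounded away from $0$. These four cases contradict Propositions \ref{range1}, \ref{range2}, \ref{range3}, and \ref{range4}, respectively.
\end{proof}

\begin{remark}
Theorem {\rm\ref{main}} also holds for rational places of a function field with full constant field $\mathbb F_q$, provided that $q\geq n$. Indeed, a vector space over $\mathbb F_q$ is not a union of at most $q$ proper subspaces. So Lemma {\rm\ref{criterion}} remains valid, and the gaps do not change when the constant field is extended.
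\end{remark}

\begin{remark}
Following the estimates above would give a very large value of $C_0$. The theorem does not decide the finitely many pairs $(g,n)$ with $g+n<C_0$, about which the conjecture makes no claim.
\end{remark}

We end with the curves on which the bound is attained.

\begin{example}\label{Ex}
Let the characteristic be different from $2$, and let $F$ be defined by $y^2=f(x)$ with $f$ separable of degree $2g+2$. Any $n\leq2g+2$ of the zeros of $y$ give data of hyperelliptic type. So for $g\geq C_0$ and $2\leq n\leq2g+2$, the maximum number of gaps at $n$ points of a curve of genus $g$ is exactly $M(g,n)$. For $g\geq C_0$ and $n>2g+2$ it is strictly smaller. Table {\rm\ref{tab}} lists the first values.
\end{example}

\begin{table}[ht]
\caption{The maximum number of gaps at $n$ points in large genus}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$n$ & $M(g,n)$ & reference\\
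\hline
2 & $(3g^2+g)/2$ & \cite{K1994}\\
\hline
3 & $(7g^3+6g^2+5g)/6$ & \cite{I1999}\\
\hline
4 & $(15g^4+22g^3+45g^2+14g)/24$ & \cite{I2002,IshiiII}\\
\hline
5 & $(31g^5+65g^4+235g^3+175g^2+94g)/120$ & Theorem \ref{main}\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{thebibliography}{99}
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, and J. Harris, \emph{Geometry of Algebraic Curves, Vol. I}, Springer, 1985.

\bibitem{BK1998} E. Ballico and S. J. Kim, Weierstrass multiple loci of $n$-pointed algebraic curves, \emph{J. Algebra} 199 (1998), 455--471.

\bibitem{BQZ} D. Bartoli, L. Quoos, and G. Zini, Algebraic geometric codes on many points from Kummer extensions, \emph{Finite Fields Appl.} 52 (2018), 319--335.

\bibitem{B1979} A. Beauville, L'application canonique pour les surfaces de type g\'en\'eral, \emph{Invent. Math.} 55 (1979), 121--140.

\bibitem{CT2005} C. Carvalho and F. Torres, On Goppa codes and Weierstrass gaps at several points, \emph{Des. Codes Cryptogr.} 35 (2005), 211--225.

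\bibitem{HKT} J. W. P. Hirschfeld, G. Korchm\'aros, and F. Torres, \emph{Algebraic Curves over a Finite Field}, Princeton University Press, 2008.

\bibitem{Hoe1963} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Hog1974} S. G. Hoggar, Chromatic polynomials and logarithmic concavity, \emph{J. Combin. Theory Ser. B} 16 (1974), 248--254.

\bibitem{H1996} M. Homma, The Weierstrass semigroup of a pair of points on a curve, \emph{Arch. Math.} 67 (1996), 337--348.

\bibitem{I1999} N. Ishii, A certain graph obtained from a set of several points on a Riemann surface, \emph{Tsukuba J. Math.} 23 (1999), 55--89.

\bibitem{I2002} N. Ishii, Weierstrass gap sets for quadruples of points on compact Riemann surfaces, \emph{J. Algebra} 250 (2002), 44--66.

\bibitem{IshiiII} N. Ishii, The Weierstrass gap sets for quadruples on compact Riemann surfaces II, Nihon University, \url{https://www.cst.nihon-u.ac.jp/research/gakujutu/55/pdf/P-6.pdf}.

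\bibitem{K1994} S. J. Kim, On the index of the Weierstrass semigroup of a pair of points on a curve, \emph{Arch. Math.} 62 (1994), 73--82.

\bibitem{M2004} H. Maharaj, Code construction on fiber products of Kummer covers, \emph{IEEE Trans. Inform. Theory} 50 (2004), 2169--2173.

\bibitem{Mat2001} G. L. Matthews, Weierstrass pairs and minimum distance of Goppa codes, \emph{Des. Codes Cryptogr.} 22 (2001), 107--121.

\bibitem{R1987} J. Rathmann, The uniform position principle for curves in characteristic $p$, \emph{Math. Ann.} 276 (1987), 565--579.

\bibitem{S2009} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.
\end{thebibliography}

\end{document}
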